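# Invariant measures and domains of attraction for perturbed symmetric exclusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jung classified the invariant measures of a transient symmetric exclusion process in which one jump rate is changed, and left open the case of several changed rates. We classify them for every finite perturbation, and more generally for every perturbation of finite energy. On $\mathbb Z^d$, $d\ge2$, we also treat nearest-neighbour perturbations bounded by a summable decreasing function of $|x|$. Both conditions are sharp. We determine the domains of attraction as well. For recurrent kernels, we show that finite energy forces the extremal invariant measures to be totally ordered.

## 1. Introduction

Let $V$ be a countably infinite set. Let $p$ be a symmetric irreducible kernel on $V$ with $p(x,x)=0$ and $\sup_x\sum_yp(x,y)<\infty$. Throughout, $q$ is a second kernel, not necessarily symmetric, such that
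$$q\le C_0\,p\quad\text{for some }C_0,\qquad q(x,y)>0\ \text{ whenever }\ p(x,y)>0 .$$
Write $S(t),\mathcal I$ for the semigroup and the invariant probability measures of the exclusion process on $\{0,1\}^V$ with rates $p$. Write $\bar S(t),\bar{\mathcal I}$ for those with rates $q$.

Let $\Delta f(x)=\sum_yp(x,y)(f(y)-f(x))$. Let $P_t=e^{t\Delta}$ have kernel $p_t$, and put $G=\int_0^\infty P_t\,dt$. Let
$$\mathcal H=\{\alpha:V\to[0,1]:\ \Delta\alpha=0\},$$
which is compact in the product topology. Let $\nu_\rho$ be the product measure with marginals $\rho(x)$, and put $\mu[A]=\mu\{\eta\equiv1\text{ on }A\}$.

### Previous results

Liggett [L73] and Spitzer [Sp] proved that the extreme points of $\mathcal I$ are the measures $\mu_\alpha=\lim_t\nu_\alpha S(t)$, $\alpha\in\mathcal H$. The proofs rest on self-duality, which fails without symmetry.

Jung [J] considered transient $p$ and kernels $q$ that differ from $p$ at finitely many pairs. His main theorem matches each $\mu\in\mathcal I$ with some $\bar\mu\in\bar{\mathcal I}$, and conversely, so that
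$$\bar\mu[A_n]-\mu[A_n]\to0\quad\text{whenever $|A_n|$ is constant and each site lies in finitely many $A_n$.}\tag{1}$$
(This needs the tacit assumption that $G(\cdot,x)$ vanishes at infinity; see Section 7.) He also showed that $\mu\bar S(t)$ converges for $\mu\in\mathcal I$. He proved that $\bar\mu$ is unique, and so classified $\bar{\mathcal I}$, only when a single ordered pair is perturbed. He noted that this argument breaks down in general. For certain recurrent kernels he showed that each $\bar\mu$ is asymptotic to some $\mu$.

I know of no later improvement of these results. Other classification theorems without symmetry mainly concern one-dimensional, multilane or reversible models [L76, BLM, J2, CL, ABBS]. Bramson and Liggett [BL] characterize the invariant product measures on general graphs. Locally driven exclusion on $\mathbb Z^d$ is studied in the physics literature [SMM], where its steady states are found to have long-range correlations.

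### New results

We use the following hypotheses.

- **(F)** $p$ is transient and $q\neq p$ at only finitely many pairs.
- **(E)** $p$ is transient and the perturbation has *finite energy*:
$$\sum_{x,y:\,p(x,y)>0}\frac{(q(x,y)-p(x,y))^2}{p(x,y)}<\infty.\tag{2}$$
- **(E+)** (E) holds and $\sup_xp_t(x,x)\le Ct^{-\gamma}$ for some $\gamma>1$.
- **(Z)** $V=\mathbb Z^d$ with $d\ge2$, $p$ is the indicator of nearest-neighbour pairs, and $|q(x,y)-p(x,y)|\le\psi(|x|)$ for a nonincreasing $\psi$ with $\sum_n\psi(n)<\infty$. Here $|x|$ is the sup norm.

Hypothesis (F) is Jung's setting. The heat kernel bound in (E+) holds for simple random walk on every transient Cayley graph [W]. Hypothesis (Z) allows perturbations of size $|x|^{-1-\epsilon}$ and includes the recurrent lattice $\mathbb Z^2$.

Under (F), (E+) or (Z), put $\tau_t=t$ (the *deterministic case*). Under (E), let $\tau_t$ be an independent uniform time in $[0,t]$ (the *averaged case*), so that $\mu\bar S(\tau_t)=t^{-1}\int_0^t\mu\bar S(s)\,ds$. When both cases apply, the results hold with either convention.

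**Theorem 1.** Assume one of the four hypotheses.

(a) For each $\alpha\in\mathcal H$ there is exactly one $\bar\mu_\alpha\in\bar{\mathcal I}$ under which $P_T\eta(z)\to\alpha(z)$ in probability as $T\to\infty$, for every $z$. It equals $\lim_t\nu_\alpha\bar S(\tau_t)$. It is continuous and stochastically increasing in $\alpha$.

(b) The map $\lambda\mapsto\bar\mu_\lambda=\int\bar\mu_\alpha\,\lambda(d\alpha)$ is an affine homeomorphism from the probability measures on $\mathcal H$ onto $\bar{\mathcal I}$. In particular, the extreme points of $\bar{\mathcal I}$ are exactly the $\bar\mu_\alpha$.

(c) Put $\mu_\lambda=\int\mu_\alpha\,\lambda(d\alpha)$. For any initial laws $\mu^n$ and times $t_n\to\infty$,
$$\mu^n\bar S(\tau_{t_n})\to\bar\mu_\lambda\iff\mu^nS(\tau_{t_n})\to\mu_\lambda\iff\text{the law of $P_{\tau_{t_n}}\eta$ under $\mu^n$ tends to }\lambda .$$

(d) The map $\Phi\mu=\lim_t\mu\bar S(\tau_t)$ is an affine homeomorphism of $\mathcal I$ onto $\bar{\mathcal I}$, with inverse $\bar\mu\mapsto\lim_t\bar\mu S(t)$.

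Under (Z), for example, the extremal invariant measures form a single family $\bar\mu_\rho$, $\rho\in[0,1]$. Moreover, $\mu\bar S(t)\to\bar\mu_\rho$ exactly when $\mu S(t)\to\nu_\rho$. Under (E) alone the classification is complete, but convergence is proved only for time averages.

The next theorem answers Jung's uniqueness question and extends (1) to infinite perturbations.

**Theorem 2.** Assume one of the four hypotheses. If $\mu\in\mathcal I$ and $\bar\mu\in\bar{\mathcal I}$ satisfy (1), then $\bar\mu=\Phi\mu$. Conversely, $\mu$ and $\Phi\mu$ satisfy (1) in each of these cases:

1. (F) holds and $G(\cdot,x)$ vanishes at infinity for every $x$;
2. (E) holds and $\int_0^\infty\sup_xp_t(x,x)\,dt<\infty$;
3. (Z) holds.

**Theorem 3.** If $p$ is recurrent and (2) holds, then the extreme points of $\bar{\mathcal I}$ are totally ordered by stochastic domination. Each is determined by its density at any one site.

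**Proposition 4 (sharpness).** Uniqueness in Theorem 1(a) and in Theorem 2 can fail in both of the following situations.

(a) On $\mathbb Z^d$, with $|q(x,y)-p(x,y)|\le\psi(|x|)$, for any prescribed nonincreasing $\psi\geq0$ with $\sum\psi(n)=\infty$.

(b) For simple random walk on a transient tree of degree at most $3$, with $\sum_{x,y}\Psi(|q(x,y)-p(x,y)|)<\infty$. Here $\Psi\ge0$ is any prescribed function with $\Psi(0)=0$ and $\Psi(s)=o(s^2)$ as $s\downarrow0$.

**Method.** In place of duality we use the linear statistics $P_T\eta$, which the perturbed dynamics almost conserves. If two coupled processes have the same such statistics, a martingale inequality shows that their discrepancies have zero density at infinity. We then show that in this case there are no discrepancies at all.

Counting discrepancies goes back to Liggett [L76], and Jung [J] used their transience. Duhamel representations for exclusion appear in Nagy [N]. We also use Nash's heat kernel argument, and a truncation that is classical in uniqueness proofs for convection–diffusion equations.

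## 2. Linear statistics of the basic coupling

Write $\langle f,g\rangle=\sum_xf(x)g(x)$ and
$$\mathcal E(f,g)=\tfrac12\sum_{x,y}p(x,y)(f(x)-f(y))(g(x)-g(y)),\qquad\mathcal E(f)=\mathcal E(f,f).$$
By the spectral theorem, $\|p_t(z,\cdot)\|_2^2=p_{2t}(z,z)\to0$ and $\int_0^\infty\mathcal E(P_s\phi)\,ds\le\frac12\|\phi\|_2^2$. Since $P_t$ is a Poisson mixture of powers of a stochastic matrix,
$$\|P_{t+s}-P_t\|_{\ell^\infty\to\ell^\infty}\to0\quad\text{as }t\to\infty,\text{ for fixed }s.\tag{3}$$

Define
$$c(x,y)=\tfrac12(q(x,y)+q(y,x)),\qquad\varepsilon(x,y)=\max\{|q(x,y)-p(x,y)|,\,|q(y,x)-p(x,y)|\},$$
$$N(\phi)=\sum_{x,y}\varepsilon(x,y)|\phi(y)-\phi(x)|.$$
Under (2), Cauchy–Schwarz gives
$$N(\phi)\le B\,\mathcal E(\phi)^{1/2},\qquad B^2=2\sum\varepsilon^2/p<\infty.\tag{4}$$
For a finite set $F$, define $B_F$ like $B$, omitting the pairs in $F\times F$. Then $B_F\to0$ as $F\uparrow V$.

Run two $q$-processes $(\eta_t,\xi_t)$ with the same Poisson clocks. This is the basic coupling, and it is a Feller process. Let $\sigma^+=(\eta-\xi)^+$ and $\sigma^-=(\xi-\eta)^+$ mark the two kinds of discrepancy.

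A discrepancy at $x$ moves to $y$ at rate $q(x,y)$ if $\eta(y)=\xi(y)=0$, and at rate $q(y,x)$ if $\eta(y)=\xi(y)=1$. Call this rate $\tilde q(x,y)$, and set $\tilde q(x,y)=c(x,y)$ if $y$ is itself a discrepancy. Opposite discrepancies at $x,y$ annihilate at rate $2c(x,y)$. For $\phi\in\ell^1$, the generator applied to $\langle\phi,\sigma^\pm\rangle$ is therefore
$$\sum_{x,y}\sigma^\pm(x)\tilde q(x,y)(\phi(y)-\phi(x))-\mathcal A(\phi),\tag{5}$$
where
$$\mathcal A(\phi)=\sum_{x,y}c(x,y)\sigma^+(x)\sigma^-(y)(\phi(x)+\phi(y)).$$
Indeed, pairs of equal discrepancies cancel in (5) by symmetry, and an opposite pair contributes $-2c(x,y)\phi(x)$. The first sum in (5) equals $\langle\Delta\phi,\sigma^\pm\rangle+R^\pm(\phi)$, where $R^\pm$ is linear and $|R^\pm(\phi)|\le N(\phi)$.

A subscript $s$ on $R^\pm$ or $\mathcal A$ means evaluation at $(\eta_s,\xi_s)$. Put
$$w_t^\pm(z)=\int_0^tR_s^\pm(p_{t-s}(z,\cdot))\,ds.$$
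Fix $t$ and $0\le\phi\in\ell^1$, and let $\phi_s=P_{t-s}\phi$. Dynkin's formula for $\langle\phi_s,\sigma_s^\pm\rangle$ gives
$$\langle\phi,\sigma_t^\pm\rangle=\langle\phi,P_t\sigma_0^\pm\rangle+\langle\phi,w_t^\pm\rangle-\int_0^t\mathcal A_s(\phi_s)\,ds+M^\pm+\widetilde M^\pm.\tag{6}$$
Here $M^\pm$ is the compensated sum of the jumps caused by moves of discrepancies, and $\widetilde M^\pm$ is that of the jumps caused by annihilations. The predictable quadratic variation of $M^\pm$ is at most
$$\int_0^t\sum_{x,y}q(x,y)(\phi_s(x)-\phi_s(y))^2\,ds\le C_0\|\phi\|_2^2.\tag{7}$$
Also $E|\widetilde M^\pm|\le4E\int_0^t\mathcal A_s(\phi_s)\,ds$.

**Lemma 5.** Under each of the four hypotheses there are finite numbers $\omega_z(T)$, $T\ge0$, with $\omega_z(T)\to0$ as $T\to\infty$, such that for every initial law and every $t>0$,
$$E\big[P_T|w^\pm_{\tau_t}|(z)\big]\le\omega_z(T).$$

*Proof. Averaged case.* By (4), $R_s^\pm(\phi)=\langle\phi,\rho_s\rangle$ with $\rho_s$ bounded in $\ell^2$. So $w=w^\pm$ solves $w'=\Delta w+\rho$ in $\ell^2$ with $w_0=0$, and
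$$\tfrac d{ds}\|w_s\|_2^2\le-2\mathcal E(w_s)+2B\,\mathcal E(w_s)^{1/2}\le B^2-\mathcal E(w_s).$$
Hence, pathwise,
$$\frac1t\int_0^t\mathcal E(w_s)\,ds\le B^2.\tag{8}$$
For $f\in\ell^2$, the spectral theorem gives $|P_Tf(z)|^2\le\mathcal E(f)\int_{2T}^\infty p_s(z,z)\,ds$. Since $\mathcal E(|w|)\le\mathcal E(w)$, we may take
$$\omega_z(T)=B\Big(\int_{2T}^\infty p_s(z,z)\,ds\Big)^{1/2}.$$

*Deterministic case.* We have $|w_t^\pm(z)|\le K(z):=\int_0^\infty N(p_s(z,\cdot))\,ds$. We show that $\omega_z(T)=P_TK(z)$ works.

Under (F), $K\le C\,G1_F$ for a finite set $F$, and $P_TG1_F\to0$.

Under (E+), the bound $\mathcal E(p_s(z,\cdot))\le\min\{C,\,p_s(z,z)/s\}$ gives
$$I:=\sup_z\int_0^\infty\mathcal E(p_s(z,\cdot))^{1/2}\,ds<\infty.$$
So $K\le C_F\,G1_F+B_FI$ for every finite $F$, and again $P_TK\to0$.

Under (Z), $p_s(0,x)$ is a product of one-dimensional kernels, each decreasing in $|x_i|$. For neighbours $x,y$, the sign of $p_s(0,x)-p_s(0,y)$ therefore does not depend on $s$. So $\int_0^\infty|p_s(0,x)-p_s(0,y)|\,ds$ is an increment of the Green function, or of the potential kernel if $d=2$. Such increments are $O((1+|x|)^{1-d})$ [LL, Ch. 4]. Thus
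$$K(z)\le C\sum_x\psi(|x|)(1+|x-z|)^{1-d}.$$
The terms with $|x-z|\le|z|/2$ contribute at most $C(1+|z|)\psi(\lfloor|z|/2\rfloor)$, which tends to $0$ as $z\to\infty$. The other terms have $|x|\le3|x-z|$, so they are dominated by the summable function $C\psi(|x|)(1+|x|)^{1-d}$. Each of them tends to $0$ because $d\ge2$. So $K$ is bounded and vanishes at infinity, and $P_TK\to0$ uniformly. ∎

Take $\xi\equiv0$ and $\phi=p_T(z,\cdot)$ in (6). There are no annihilations, so (7) and Lemma 5 give, for every initial law,
$$E\big|P_T\eta_{\tau_t}(z)-P_{T+\tau_t}\eta_0(z)\big|\le\omega'_z(T):=\omega_z(T)+(C_0\,p_{2T}(z,z))^{1/2}.\tag{9}$$
Note that $\omega'_z(T)\to0$.

The next lemma says that if both kinds of discrepancy are present in the averages $P_t\sigma_0^\pm(z)$, then either the drift is large or there is substantial annihilation.

**Lemma 6.** For every initial law and all $t,z$,
$$E\big[P_t\sigma_0^+(z)\,P_t\sigma_0^-(z)\big]\le C\Big(E|w_t^+(z)|+E|w_t^-(z)|+E\int_0^t\mathcal A_s(p_{t-s}(z,\cdot))\,ds\Big)^{2/3},$$
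where $C$ depends only on $C_0$.

*Proof.* Use (6) with $\phi=1_{\{z\}}$. Put $U^\pm=P_t\sigma_0^\pm(z)+M^\pm$ and $e^\pm=U^\pm-\sigma_t^\pm(z)$. By (6), $E|e^\pm|$ is at most five times the expression in parentheses.

A clock ring that causes no annihilation moves at most one discrepancy. So $M^+$ and $M^-$ have no common jumps and are orthogonal. Hence the left side of the lemma equals $E[U^+U^-]$.

The martingales $M^\pm$ have jumps of size at most $1$, and predictable quadratic variation at most $C_0$. By the Burkholder–Rosenthal inequality, $U^\pm$ and $e^\pm$ are bounded in $L^4$ by a constant depending only on $C_0$.

Since $\sigma_t^+(z)\sigma_t^-(z)=0$, we have $U^+U^-=\sigma_t^+(z)e^-+e^+U^-$. Therefore
$$E[U^+U^-]\le\|e^-\|_{L^1}+C\|e^+\|_{L^{4/3}}.$$
Finally, $\|e^\pm\|_{L^1}\le\|e^\pm\|_{L^{4/3}}\le\|e^\pm\|_{L^1}^{2/3}\|e^\pm\|_{L^4}^{1/3}$. ∎

## 3. The comparison principle

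An *entrance law* for a Markov process is a family of probability measures $(\pi_t)_{t\in\mathbb R}$ such that the process started from $\pi_s$ has law $\pi_{s+t}$ at time $t\ge0$. **In the averaged case we also require that $\pi_t$ does not depend on $t$.**

**Proposition 7.** Assume one of the four hypotheses. Let $(\pi_t)$ be an entrance law for the basic coupling such that, for every $z$,
$$\beta_z(T):=\sup_t\int\big(P_T(\eta-\xi)(z)\big)^+d\pi_t\to0\quad\text{as }T\to\infty.$$
Then $\pi_t\{\eta\le\xi\}=1$ for all $t$.

Put $u_t(x)=\int\sigma^+(x)\,d\pi_t$, and define $a_t\ge0$ by $\langle\phi,a_t\rangle=\int\mathcal A(\phi)\,d\pi_t$. We must show that $u\equiv0$.

Let $r_t(x,y)$ be the $\pi_t$-expectation of $\tilde q(x,y)$ given $\sigma^+(x)=1$. If $u_t(x)=0$, let $r_t(x,y)=c(x,y)$. Then $r_t(x,y)$ lies between $q(x,y)$ and $q(y,x)$. With $L_t\phi(x)=\sum_yr_t(x,y)(\phi(y)-\phi(x))$, formula (5) gives
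$$\tfrac d{dt}\langle\phi,u_t\rangle=\langle L_t\phi,u_t\rangle-\langle\phi,a_t\rangle,\qquad\phi\in\ell^1.\tag{10}$$

### 3.1 The discrepancies have zero density at infinity

We claim that for all $s$ and $z$,
$$E\big[P_{\tau_t}u_{s-\tau_t}(z)\big]\to0\quad\text{as }t\to\infty.\tag{11}$$
By a time shift we may take $s=0$. Take expectations in (6) for the process started from $\pi_{-t}$:
$$u_0=P_tu_{-t}+Ew_t^+-\int_0^tP_va_{-v}\,dv.\tag{12}$$
Replace $t$ by $\tau_t$, average, and use Lemma 5 with $T=0$. This gives
$$\int_0^\infty P_va_{-v}(z)\,dv\le1+\omega_z(0)<\infty.$$

Now fix $T$ and start the process from $\pi_{-T-t}$. Put $Y^\pm(y)=P_t\sigma_0^\pm(y)\in[0,1]$. Then $(Y^+)^2\le Y^+Y^-+(Y^+-Y^-)^+$. Apply Lemma 6 at each $y$, average over $y$ with weights $p_T(z,y)$, and use Jensen's inequality on both sides:
$$\big(P_{T+t}u_{-T-t}(z)\big)^2\le C\Big(\sum_\pm EP_T|w_t^\pm|(z)+\int_T^\infty P_va_{-v}(z)\,dv\Big)^{2/3}+\sum_yp_T(z,y)\beta_y(t).$$
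Replace $t$ by $\tau_t$, average, and let $t\to\infty$. The last sum tends to $0$ by dominated convergence. The limit superior of the left side does not depend on $T$. So
$$\limsup_{t\to\infty}E\big[(P_{\tau_t}u_{-\tau_t}(z))^2\big]\le C\Big(2\omega_z(T)+\int_T^\infty P_va_{-v}(z)\,dv\Big)^{2/3}.$$
Letting $T\to\infty$ proves (11).

### 3.2 Conclusion in the averaged case

Here $u,a,r$ do not depend on time. Let $\mathcal D_0$ be the completion of the finitely supported functions in the norm $\mathcal E^{1/2}$. We use the following standard consequences of transience [FOT, §1.5].

- $\mathcal D_0$ is a Hilbert space of functions. It contains $\ell^2$, is stable under normal contractions, and contains no nonzero constant.
- $G(z,\cdot)\in\mathcal D_0$ and $\mathcal E(G(z,\cdot),f)=f(z)$ for $f\in\mathcal D_0$.
- A bounded sequence in $\mathcal D_0$ that converges pointwise converges weakly in $\mathcal D_0$.

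We first show that $u\in\mathcal D_0$. By (11) and (12), $Ew^+_{\tau_t}\to w:=u+Ga$ pointwise. By (8), $w\in\mathcal D_0$. Take finitely supported $a_n$ with $0\le a_n\uparrow a$. Then
$$\mathcal E(Ga_n)=\langle a_n,Ga_n\rangle\le\langle a_n,w\rangle=\mathcal E(Ga_n,w),$$
so $\mathcal E(Ga_n)\le\mathcal E(w)$. Hence $Ga\in\mathcal D_0$, and so $u\in\mathcal D_0$.

Orient each edge $\{x,y\}$ with $p(x,y)>0$ so that $u(x)\ge u(y)$. In the rest of this subsection, sums run over these oriented edges, and $\nabla\phi=\phi(x)-\phi(y)$. Put $j=u(x)r(x,y)-u(y)r(y,x)$. By (10),
$$\sum j\,\nabla\phi\le0\tag{13}$$
for finitely supported $\phi\ge0$. Since $|j|\le p\nabla u+2\varepsilon$, we have $\sum j^2/p<\infty$. So (13) extends by weak continuity to all nonnegative $\phi\in\mathcal D_0$.

Take $\phi_\delta=\min(u/\delta,1)$. Then $0\le\nabla\phi_\delta\le1$, and $\nabla\phi_\delta\neq0$ forces $u(y)<\delta$. Also
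$$j\ge r(x,y)\nabla u-2\varepsilon u(y)\ge\delta\,r(x,y)\nabla\phi_\delta-2\varepsilon u(y).$$
So (13) gives
$$\sum r(x,y)(\nabla\phi_\delta)^2\le2\sum_{0<u(y)<\delta}\varepsilon\,\nabla\phi_\delta.\tag{14}$$
Since $p\le r+\varepsilon$, it follows that $\mathcal E(\phi_\delta)\le3\sum\varepsilon\nabla\phi_\delta\le3B\,\mathcal E(\phi_\delta)^{1/2}$. Thus $\phi_\delta$ is bounded in $\mathcal D_0$, and its pointwise limit $1_{\{u>0\}}$ as $\delta\downarrow0$ lies in $\mathcal D_0$.

The set of edges on the right of (14) decreases to the empty set. By Cauchy–Schwarz and (2), the right side tends to $0$. As $r>0$ on every edge, $1_{\{u>0\}}$ is constant. The only constant in $\mathcal D_0$ is $0$, so $u\equiv0$.

### 3.3 Reduction to a Markov chain in the deterministic case

By a time shift, it suffices to show that $u_0(o)=0$ for an arbitrary site $o$. Let $Z$ be the time-inhomogeneous Markov chain with generators $L_t$. These are uniformly bounded on $\ell^1$ and on $\ell^\infty$.

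The function $h_s(x)=P(Z_0=o\mid Z_s=x)$, $s\le0$, solves $\partial_sh_s=-L_sh_s$. By (10), $\langle h_s,u_s\rangle$ is nonincreasing in $s$. Hence
$$u_0(o)\le\sum_xu_{-t}(x)\,P(Z_0=o\mid Z_{-t}=x).\tag{15}$$
We show that the right side tends to $0$.

### 3.4 Conclusion under (Z)

Hypothesis (Z) is preserved by translations, so take $o=0$. Choose a nonincreasing summable $\chi$ with $|\log r_t(x,y)|\le\chi(|x|)$ for all $t$ and all neighbours $x,y$.

Let $W$ be the nearest-neighbour chain on $\mathbb Z$ in which a jump from $n$ has rate $e^{\chi(|n|)}$ if it decreases $|n|$, and rate $e^{-\chi(|n|)}$ otherwise. Put $H_t(n)=P(W_t=0\mid W_0=n)$. Since $|W|$ is a birth–death chain, $H_t(n)$ is nonincreasing in $|n|$.

Let $\bar H_t(x)=\prod_iH_t(x_i)$. Because $\chi(|x|)\le\chi(|x_i|)$, comparing rates jump by jump gives $L_s\bar H_t\le\partial_t\bar H_t$ for all $s,t$. So $\bar H_{-s}(Z_s)$, $s\le0$, is a supermartingale, and
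$$P(Z_0=0\mid Z_{-t}=x)\le\bar H_t(x).$$

As $\chi$ is summable, the reversible measure and the conductances of $W$ are bounded above and below. The Nash inequality on $\mathbb Z$ therefore gives $H_t\le Ct^{-1/2}$ [CKS]. Reversibility gives $H_t(n)\le C\,P(W_t=n\mid W_0=0)$. The drift of $W$ points inward, so $E[W_t^2\mid W_0=0]\le Ct$. By (15) and Chebyshev's inequality, for each $R$ and all large $t$,
$$u_0(0)\le Ct^{-d/2}\sum_{|x|\le R\sqrt t}u_{-t}(x)+\frac C{R^2}\le C_R\,P_tu_{-t}(0)+\frac C{R^2}.$$
The second step uses the local central limit theorem. Let $t\to\infty$ using (11), and then let $R\to\infty$.

### 3.5 Conclusion under (F) or (E+)

Choose a finite set $F\ni o$ as follows. Under (F), let $F$ contain both endpoints of every perturbed pair. Under (E+), require $B_F\max\{I,G_*^{1/2}\}\le\frac12$, where $G_*=\sup_xG(x,x)<\infty$.

Let $\hat Z$ be the chain with rates $p$ on $F\times F$ and rates $r_t$ elsewhere. Write $\hat L_t$ for its generators and $\hat p_{s,t}$ for its transition probabilities. Put $g=1_F+\sum_{x\in F}p(x,\cdot)\in\ell^1$.

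**Step 1: two properties of $\hat Z$.**

(i) $\sum_x\hat p_{s,t}(x,y)\le2$. For fixed $s$ and $y$, $\sum_xu_{s-t}(x)\hat p_{s-t,s}(x,y)\to0$ as $t\to\infty$.

(ii) There is a bounded, nonincreasing, integrable $f$ with $\langle g,\hat p_{s,s+t}\,g\rangle\le f(t)$ for all $s$ and all $t\ge0$.

Under (F), $\hat p_{s,t}=p_{t-s}$, so (i) follows from symmetry and (11). Since $g\le CP_11_F$, property (ii) holds with $f(t)=C\langle1_F,P_{t+2}1_F\rangle$.

Under (E+), we use
$$\|(\hat L_t-\Delta)\phi\|_1\le B_F\,\mathcal E(\phi)^{1/2}.\tag{16}$$
Put $h_t=\hat p_{s-t,s}(\cdot,y)$ and $b_t=(\hat L_{s-t}-\Delta)h_t$. Then
$$h_t=p_t(\cdot,y)+\int_0^tP_{t-v}b_v\,dv.$$
By (16), the triangle inequality for $\mathcal E^{1/2}$ and the definition of $I$,
$$\int_0^T\|b_t\|_1\,dt\le B_FI\Big(1+\int_0^T\|b_t\|_1\,dt\Big).$$
Hence $\int_0^\infty\|b_t\|_1\,dt\le1$ and $\|h_t\|_1\le2$. Moreover,
$$\langle h_t,u_{s-t}\rangle=P_tu_{s-t}(y)+\int_0^t\langle b_v,P_{t-v}u_{s-t}\rangle\,dv\to0$$
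by (11) and dominated convergence. This proves (i).

Next, (16) and $\|\phi\|_\infty^2\le G_*\mathcal E(\phi)$ give $2\langle\phi,\hat L_t\phi\rangle\le-\mathcal E(\phi)$. By [CKS, Theorem 2.1], the heat kernel bound in (E+) implies the Nash inequality
$$\|\phi\|_2^{2+2/\gamma}\le C\,\mathcal E(\phi)\|\phi\|_1^{2/\gamma}.$$
Let $\phi_t$ be either $\hat p_{s-t,s}(\cdot,y)$ or $\hat p_{s,s+t}(x,\cdot)$. Then $\|\phi_t\|_1\le2$, so $\frac d{dt}\|\phi_t\|_2^2\le-C^{-1}\|\phi_t\|_2^{2+2/\gamma}$. Thus $\|\phi_t\|_2^2\le C(1+t)^{-\gamma}$. Chapman–Kolmogorov and Cauchy–Schwarz give $\hat p_{s,s+t}(x,y)\le C(1+t)^{-\gamma}$, which proves (ii).

**Step 2: uniform escape from $F$.** Start $\hat Z$ in $F$ at time $s$. Jump rates are bounded, so by (ii) the probability of a visit to $F$ at or after time $s+L_0$ is at most $C\int_{L_0}^\infty f$. Choose $L_0$ and then $n_0$, independent of $s$, so that with probability at least $1/4$ there is no such visit and there are at most $n_0$ jumps before time $s+L_0$.

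The rates of $Z$ and $\hat Z$ differ only on $F\times F$, where their ratios are bounded above and below. So the likelihood ratio of $Z$ to $\hat Z$ is bounded below on these paths. Thus there is $c_0\in(0,1)$ such that $Z$, started in $F$ at any time $s$, avoids $F$ from time $s+L_0$ on with probability at least $c_0$. In particular, from any starting point and time, the expected total time that $Z$ spends in $F$ is at most $L_0/c_0$.

**Step 3: integrability of the worst-case return probability.** Put
$$J(t)=\sup_{s\in\mathbb R,\ x\in F}P(Z_{s+t}\in F\mid Z_s=x).$$
This function is Lipschitz. We claim that it is integrable.

Start $Z$ in $F$, and measure time from the start. Fix $L\ge L_0$. Let $\theta$ be the first time at which $Z$ has spent $L$ consecutive units of time outside $F$. Let $\theta'$ be the first return to $F$ after $\theta$.

Consider a time block of length $3L$. Either $Z$ avoids $F$ during its first third, or it visits $F$ then and has conditional probability at least $c_0$ of avoiding $F$ during the last third. So $P(\theta>3Li)\le(1-c_0)^i$. By the Markov property and Step 2,
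$$\int_{3Li}^\infty P(Z_v\in F,\ \theta>v)\,dv\le(1-c_0)^iL_0/c_0.$$

Decompose according to the time $v=\theta-L$ at which the first long excursion leaves $F$. During that excursion $Z$ moves like $\hat Z$. By (ii), the density of $\theta'$ at $t$ is at most
$$C_0^2\int_0^{(t-L)^+}P(Z_v\in F,\ \theta>v)\,f(t-v)\,dv\le\zeta(t),$$
where
$$\zeta(t)=C\sum_{i\ge0}(1-c_0)^i\,1_{\{t\ge3Li\}}\,f\big(\max\{L,\ t-3L(i+1)\}\big).$$
The constant $C$ does not depend on $L$ or on the starting point and time. Since $f$ is monotone and integrable, we can choose $L$ so that
$$\int_0^\infty\zeta\le\frac C{c_0}\Big(4Lf(L)+\int_L^\infty f\Big)\le\frac12.$$
The strong Markov property at $\theta'$ gives
$$J(t)\le(1-c_0)^{\lfloor t/(3L)\rfloor}+\int_0^t\zeta(v)J(t-v)\,dv.$$
Integrating over $[0,T]$ yields $\int_0^TJ\le6L/c_0$ for every $T$. So $J$ is integrable. Being Lipschitz, it also tends to $0$.

**Step 4.** Decompose (15) according to the first visit to $F$:
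$$u_0(o)\le|F|\,J(t)+C_0\int_0^tJ(v)\sum_yg(y)\sum_xu_{-t}(x)\,\hat p_{-t,-v}(x,y)\,dv.$$
This tends to $0$ by (i), Step 3 and dominated convergence. Proposition 7 is proved. ∎

## 4. Proof of Theorem 1

Consider the process $(\alpha,\eta_t)$ on $\mathcal H\times\{0,1\}^V$, in which the mark $\alpha$ stays fixed. Call an entrance law $(\pi_t)$ for this process *admissible* if
$$\lim_{T\to\infty}\sup_t\int|P_T\eta(z)-\alpha(z)|\,d\pi_t=0\quad\text{for every }z.$$

**Uniqueness.** Take two admissible entrance laws whose marks can be coupled so that $\alpha\le\alpha'$. Extend this to a coupling of the two laws at time $-n$, run the basic coupling, and let $n\to\infty$ along a subsequence. In the averaged case, take a limit of time averages instead. By compactness and the Feller property, we obtain an entrance law for $(\alpha,\alpha',\eta_t,\xi_t)$ with the two given entrance laws as marginals. Since
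$$(P_T(\eta-\xi))^+\le|P_T\eta-\alpha|+|P_T\xi-\alpha'|,$$
Proposition 7 gives $\eta\le\xi$ almost surely.

If the marks have the same law, take $\alpha=\alpha'$. Then $\eta=\xi$ by symmetry. So there is at most one admissible entrance law with a given mark law $\lambda$. Its time shifts are admissible too, so it is constant in time. We call it $\pi^\lambda$.

**Convergence.** Let $\eta_0$ have law $\mu^n$, and write $\tau^n=\tau_{t_n}$. Suppose that the law of $P_{\tau^n}\eta_0$ on $[0,1]^V$ tends to $\lambda$. By (3), $\lambda$ is carried by $\mathcal H$. We claim that $\pi^\lambda$ exists and
$$(P_{\tau^n}\eta_0,\ \eta_{\tau^n})\Rightarrow\pi^\lambda.\tag{17}$$

In the deterministic case, every subsequence has a further subsequence along which $(P_{t_n}\eta_0,\eta_{t_n+t})$ converges in law for all $t\in\mathbb R$. This follows from a diagonal argument over integer $t$ and the Feller property. The limits $\pi_t$ form an entrance law.

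In the averaged case, every subsequential limit of the left side of (17) is stationary. This follows from (3), because the total variation distance between $\tau^n$ and $\tau^n+s$ tends to $0$.

In both cases, (3) and (9) give
$$\int|P_T\eta(z)-\alpha(z)|\,d\pi_t\le\omega'_z(T),\tag{18}$$
since the integrand is continuous. So the limit is admissible, and uniqueness proves (17).

**(a)** Take $\mu^n=\nu_\alpha$. Then $P_t\eta_0(z)$ has mean $\alpha(z)$ and variance at most $p_{2t}(z,z)$, so $\lambda=\delta_\alpha$. Define $\bar\mu_\alpha$ by $\pi^{\delta_\alpha}=\delta_\alpha\otimes\bar\mu_\alpha$. Its uniqueness and monotonicity were shown above, and (17) gives $\nu_\alpha\bar S(\tau_t)\to\bar\mu_\alpha$. Invariance and (18) pass to weak limits, so uniqueness implies continuity in $\alpha$.

**(b)** By (18), the measure $\lambda(d\alpha)\,\bar\mu_\alpha(d\eta)$ is admissible, so it equals $\pi^\lambda$. Under $\bar\mu_\lambda$, the law of $P_T\eta$ tends to $\lambda$. So the continuous affine map $\lambda\mapsto\bar\mu_\lambda$ is injective.

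Given $\bar\mu\in\bar{\mathcal I}$, take $\mu^n=\bar\mu$ and choose $t_n$ so that $P_{\tau^n}\eta_0$ converges in law. Then (17) gives $\bar\mu=\bar\mu_\lambda$. So the map is onto, and it is a homeomorphism by compactness.

**(c)** By (17), the third condition implies the first. The converse follows from compactness and the injectivity in (b). The same argument with $q=p$ shows that the second and third conditions are equivalent.

**(d)** The law of $P_t\eta$ tends to $\lambda$ under both $\mu_\lambda$ and $\bar\mu_\lambda$. So (c) gives $\Phi\mu_\lambda=\bar\mu_\lambda$, and $\Phi$ is an affine homeomorphism by (b), applied to both $p$ and $q$. The choice $q=p$ satisfies (F) or (Z), so $\bar\mu_\lambda S(t)\to\mu_\lambda$ without time averaging. ∎

## 5. Proof of Theorem 2

Suppose $\mu=\mu_\lambda$ and $\bar\mu=\bar\mu_{\lambda'}$ satisfy (1). For each $k$, the supremum of $|\bar\mu[A]-\mu[A]|$ over sets $A\subset V\setminus F$ with $|A|\le k$ tends to $0$ as the finite set $F$ increases to $V$. Now
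$$\int\prod_{i=1}^kP_t\eta(z_i)\,d\mu=\sum_{y_1,\dots,y_k}\prod_ip_t(z_i,y_i)\ \mu[\{y_1,\dots,y_k\}],$$
and likewise for $\bar\mu$. Since $P_t1_F\to0$ pointwise, $\lambda$ and $\lambda'$ have the same moments. Hence $\lambda=\lambda'$ and $\bar\mu=\Phi\mu$.

For the converse we use two facts about symmetric exclusion [L85, Theorem VIII.1.1 and Proposition VIII.1.7]. Let $A_t$ be the symmetric process started from a set $A$ of $k$ sites. Then $(\mu S(t))[A]=E\,\mu[A_t]$ for every law $\mu$. Also $P(x\in A_t)=P_t1_A(x)$, and
$$P(x,y\in A_t)\le P_t1_A(x)\,P_t1_A(y)\qquad(x\ne y).$$

Let $\bar\mu=\Phi\mu$ and $f_t(\eta)=E\prod_{x\in A_t}\eta(x)$. Changing $\eta(x)$ changes $f_t$ by at most $P_t1_A(x)$. Let $\Omega,\bar\Omega$ be the generators of $S,\bar S$. Invariance of $\bar\mu$ gives $\frac d{dt}\int f_t\,d\bar\mu=\int(\Omega-\bar\Omega)f_t\,d\bar\mu$. With $\bar\varepsilon(x)=\sum_y\varepsilon(x,y)$, we obtain
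$$\big|\bar\mu[A]-(\bar\mu S(t))[A]\big|\le2\sum_{z\in A}\int_0^tP_s\bar\varepsilon(z)\,ds.\tag{19}$$
In case 1, let $t\to\infty$. Since $\bar\varepsilon$ has finite support, (1) follows.

Now consider cases 2 and 3. Here $\kappa(t):=\sup_{x,y}p_t(x,y)=\sup_xp_t(x,x)$ decreases to $0$. The proof of Lemma 5 shows that $\sup_z\omega'_z(T)\to0$, using the averaged convention in case 2. By bounded convergence, it suffices to treat $\bar\mu=\bar\mu_\alpha$.

For $\rho\in[0,1]^V$, put $\rho_v=P_v\rho$ and $\Theta(v)=E\prod_{x\in A_{T+s-v}}\rho_v(x)$ for $0\le v\le T$. On differentiating, the terms from pairs with exactly one endpoint in $A_{T+s-v}$ cancel. This leaves
$$\Theta'(v)=E\sum_{\{x,y\}\subset A_{T+s-v}}p(x,y)(\rho_v(x)-\rho_v(y))^2\prod_{x'\in A_{T+s-v}\setminus\{x,y\}}\rho_v(x').$$
Let $\Gamma_v(x)=\sum_yp(x,y)(\rho_v(x)-\rho_v(y))^2$. The correlation inequality gives
$$0\le\Theta'(v)\le\tfrac12k\kappa(s)\sum_{z\in A}P_{T+s-v}\Gamma_v(z).$$
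Since $P_{T+s-v}\Gamma_v=-\frac d{dv}P_{T+s-v}(\rho_v^2)$, we get $|\Theta(T)-\Theta(0)|\le\frac12k^2\kappa(s)$.

Apply this once with $\rho=\eta$ distributed as $\bar\mu_\alpha$, and once with $\rho=\alpha$ and $T\to\infty$. Together with (18), this gives
$$\big|(\bar\mu_\alpha S(T+s))[A]-\mu_\alpha[A]\big|\le k^2\kappa(s)+k\sup_z\omega'_z(T).$$
For large $s$ and $T$, this is small uniformly over sets of size $k$. Finally, $\bar\varepsilon$ vanishes at infinity, and hence so does $\int_0^{T+s}P_v\bar\varepsilon\,dv$. So (19) proves (1). ∎

## 6. Proof of Theorem 3

Let $\pi$ be a stationary law of the basic coupling whose marginals are two given extremal invariant measures. Such a law is obtained as a limit of time averages. Define $u,a,r$ as in Section 3. By (5), for finitely supported $\phi$,
$$\mathcal E(u,\phi)+\langle\phi,a\rangle\le N(\phi).\tag{20}$$

By recurrence, there are finitely supported $\chi_n:V\to[0,1]$ with $\chi_n\to1$ pointwise and $\mathcal E(\chi_n)\to0$ [FOT, §1.6]. Expanding the square gives
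$$\mathcal E(\chi_nu)=\mathcal E(u,\chi_n^2u)+\tfrac12\sum_{x,y}p(x,y)u(x)u(y)(\chi_n(x)-\chi_n(y))^2.$$
Use (20), the bound $N(\chi_n^2u)\le N(\chi_nu)+N(\chi_n)$, and (4):
$$\mathcal E(\chi_nu)\le B\,\mathcal E(\chi_nu)^{1/2}+B\,\mathcal E(\chi_n)^{1/2}+\mathcal E(\chi_n).$$
So $\mathcal E(\chi_nu)$ is bounded, and $\mathcal E(u)<\infty$ by Fatou's lemma. Now (20) with $\phi=\chi_n$ gives
$$\langle\chi_n,a\rangle\le(B+\mathcal E(u)^{1/2})\,\mathcal E(\chi_n)^{1/2}\to0.$$
Hence $a=0$, so opposite discrepancies are almost surely not adjacent.

We finish as in [L76]. Suppose $\pi\{\sigma^+(x)=\sigma^-(y)=1\}>0$, with the graph distance from $x$ to $y$ minimal. This distance is at least $2$. Let $x'$ be the next site on a shortest path from $x$ to $y$. By minimality, $x'$ is almost surely not a discrepancy on this event. So the discrepancy at $x$ moves to $x'$ at a positive rate. Stationarity then gives $\pi\{\sigma^+(x')=\sigma^-(y)=1\}>0$, a contradiction.

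Thus $\pi$ is carried by $\{\eta\ge\xi\}\cup\{\eta\le\xi\}$. Both sets are absorbing. Condition on one that has positive mass, say the first. The conditioned law is stationary. Its marginals are invariant and bounded by multiples of the original marginals, so they equal them by extremality. The two measures are therefore ordered.

For the conditioned law, (10) reads $\sum_yu(y)r(y,x)=u(x)\sum_yr(x,y)$. If $u$ vanishes at one site, it vanishes everywhere by irreducibility, and the two measures coincide. ∎

## 7. Examples

**Proof of Proposition 4.** Work on $\mathbb Z^d$ with the sup norm, or on a rooted tree with $|x|$ the distance to the root. Let $p=1$ on edges. Given bounded $b_n\ge0$ with $\sum b_n=\infty$, put $q(x,y)=1+b_{|x|}$ for neighbours with $|y|=|x|-1$, and $q=p$ otherwise.

The weights $m(x)=\prod_{n=1}^{|x|}(1+b_n)^{-1}$ satisfy $m(x)q(x,y)=m(y)q(y,x)$. So $\nu_{m/(1+m)}$ is reversible for the $q$-process. Its density is positive and vanishes at infinity. This measure and the point mass at the empty configuration both satisfy the condition of Theorem 1(a) with $\alpha=0$. Both also satisfy (1) with $\mu=\mu_0$. So uniqueness fails.

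For (a), take $b_n=\psi(n)$.

For (b), choose increasing integers $n_k>k$ such that $s_k=2^{k-n_k}$ satisfies $\Psi(s_k)\le4^{-k}s_k^2$. Build a spherically symmetric tree as follows. For $k=1,2,\dots$ in turn, double the width at each level until it reaches $2^{n_k}$, and then add $1/s_k$ levels without branching. Put $b_n=s_k$ on these added levels, and $b_n=0$ elsewhere. Then $\sum b_n=\infty$.

The resistance to infinity is the sum of the reciprocal widths. It is at most $\sum_j2^{-j}+\sum_k2^{-n_k}/s_k<\infty$, so the tree is transient. Finally,
$$\sum_{x,y}\Psi(|q(x,y)-p(x,y)|)=\sum_k2^{n_k}s_k^{-1}\Psi(s_k)\le\sum_k2^{-k}<\infty.\qquad∎$$

**Transience alone does not give (1).** Attach a ray to the origin of $\mathbb Z^3$, with $p=1$ on all edges. Change only the rate from the origin into the ray, to $2$. The product measure with density $1/2$ on $\mathbb Z^3$ and $2/3$ on the ray is then reversible. Bounded harmonic functions on this graph are constant, so every $\mu\in\mathcal I$ has constant density. Hence (1) fails already for single sites.

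So case 1 of Theorem 2 needs its extra hypothesis, which is used implicitly in [J, Proposition 2.1]. Theorem 1 does not need it, and applies to this example.
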